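\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb A}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Fbb}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Ql}{{\overline{\Qbb}_\ell}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\hX}{{\widehat X}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\an}{{\mathrm{an}}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Edd}{EDdeg}
\DeclareMathOperator{\gEdd}{gEDdeg}
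\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\IC}{IC}
\newcommand{\qede}{\hfill$\lrcorner$}

\title[The Euclidean distance degree in positive characteristic]
{The Euclidean distance degree of projective varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Euclidean distance degree of a complex projective variety is a signed Euler
characteristic, weighted by the local Euler obstruction. We prove this formula for
arbitrarily singular varieties in characteristic $p$, above an explicit bound which is sharp
for every odd prime. For smooth varieties we obtain two exact formulas valid in all odd
characteristics: one in terms of an Artin-Schreier sheaf, and one in which the Euler
characteristic is corrected by a single Swan conductor.
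\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X\subseteq\Pbb^{n-1}$ be a variety of dimension $d$, and let $q=x_1^2+\cdots+x_n^2$.
The {\em Euclidean distance degree\/} $\Edd(X)$, introduced in~\cite{DHOST}, counts the
critical points of $q(x-u)$ on the smooth part of the cone over $X$, for general $u$.
Let $Q$ be the quadric $q=0$, let $f$ be a general linear form with zero locus $H$, and put
$U=X\smallsetminus(Q\cup H)$. Aluffi and Harris \cite[Theorem~8.1]{AH} proved that
\begin{equation}\label{eq:AH}
\Edd(X)=(-1)^d\chi(U)
\end{equation}
if $X$ is smooth and the ground field is $\Cbb$. Maxim, Rodriguez and Wang \cite{MRW1}
removed the smoothness hypothesis by weighting $\chi$ with the local Euler obstruction
$\Eu_X$, as proposed in~\cite{AH}. In~\cite{MRW2} they go on to compare $\Edd(X)$ with its
value for a general quadric, again for arbitrary complex varieties.

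This paper concerns the other hypothesis. The definition of $\Edd(X)$ makes sense over any
algebraically closed field of characteristic $p\ne2$, provided that critical points are
counted with multiplicity. (For $p=2$ the differential of $q(x-u)$ is zero.) The right-hand
side of~\eqref{eq:AH} makes sense too, as an $\ell$-adic Euler characteristic. However, the
known proofs rest on Chern-Schwartz-MacPherson classes or on Morse theory, and
\eqref{eq:AH} turns out to fail in every odd characteristic. Our main result gives a
sharp range in which the complex formulas survive, and says what replaces them for smooth
varieties outside of this range.

Denote by $X_j$ the intersection of $X$ with $j$ general hyperplanes, and by $Y$ the
intersection of the cone over $X$ with the sphere $q=1$. For $p>0$, let $\cL_\psi$ be the
Artin-Schreier sheaf attached to a nontrivial character $\psi$ of $\Fbb_p$.

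\begin{theorem*}
Let $X\not\subseteq Q$ be a subvariety of $\Pbb^{n-1}$ of dimension $d\ge1$, over an
algebraically closed field of characteristic $p\ne2$.
\begin{itemize}
\item[(A)] If $p=0$, or if $p>2\Edd(X_j)$ for $j=1,\dots,d$, then
\begin{equation}\label{eq:A}
\Edd(X)=(-1)^d\int_U\Eu_X\,d\chi\quad,
\end{equation}
whatever the singularities of $X$.
\item[(B)] If $X$ is smooth and $p$ is any odd prime, then
\begin{equation}\label{eq:B}
2\Edd(X)=(-1)^d\chi\big(Y,\cL_\psi(f)\big)\quad.
\end{equation}
\item[(C)] If $X$ is smooth and $p$ is any odd prime, then
\begin{equation}\label{eq:C}
\Edd(X)=(-1)^d\chi(U)-\Sw(X)\quad,
\end{equation}
where $\Sw(X)\ge0$ is the Swan conductor at $\infty$ of the group $H^{d-1}_c$ of the geometric
generic fiber of $f^2/q:U\to\Gm$. Moreover, $\Sw(X)=0$ if $p>2|\chi(U)|+1$.
\end{itemize}
\end{theorem*}

These statements are Theorems~\ref{thm:Eu}, \ref{thm:exp} and~\ref{thm:Swan}. None of them
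restricts the singularities of $Q\cap X$, or assumes that $X$ lifts to characteristic zero.
The case $p=0$ of (A) is the theorem of \cite{AH,MRW1}, for which we get a short algebraic
proof.

The bound in (A) cannot be lowered: for every odd prime $p$ there is a smooth curve with
$p=2\Edd(X_1)-1$ for which \eqref{eq:A} is false (\S\ref{ss:curves}). The same curve has
$p=2|\chi(U)|-1$, so the bound in (C) is optimal except possibly for the value
$p=2|\chi(U)|+1$, which we do not decide. Smoothness cannot be dropped from~(B). Indeed,
\eqref{eq:A} and \eqref{eq:B} both fail for a curve whose only singularity lies on $Q$
(\S\ref{ss:sing}), so that no weighting of the singular points can make either formula
universally true. For singular varieties in small characteristic we only prove an
inequality, Corollary~\ref{cor:IC}.

We pass from $X$ to $Y$ as in~\cite{MRW1}. Part (A) is then a version of the polar formula of
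Seade-Tib\u ar-Verjovsky and Sch\"urmann-Tib\u ar \cite{STV,ST}. The point is to show that one
flag of linear projections computes the Euler obstruction at all points at once.
The difficulty in (B) and (C) lies at infinity on $Y$, where wild ramification could produce
vanishing cycles that no critical point accounts for. We rule this out by an \'etale version
of the $p$-adic stationary phase method, on a Berkovich space. This gives~(B). Part (C) follows
from (B) and Laumon's theory of the Fourier transform, by a positivity argument.

Preliminaries are in~\S\ref{s:prelim}. Part (A) occupies \S\S\ref{s:local}--\ref{s:Eu}, and
parts (B) and (C) occupy \S\S\ref{s:exp}--\ref{s:Swan}; the two halves are independent.
Examples are collected in~\S\ref{s:Ex}.

\section{Preliminaries on the Euclidean distance degree}\label{s:prelim}

The field $k$ is algebraically closed of characteristic $p\ne2$, and $V=k^n$. We allow
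$X\subseteq\Pbb(V)$ to be any reduced closed subscheme of pure dimension $d$ with no component
in $Q$. Let $\hX\subseteq V\smallsetminus\{0\}$ be the punctured cone over $X$. We define $\Edd(X)$ as the
length of the critical scheme of $q(x-u)$ on $\hX_\reg$, for general $u\in V$. For example,
the ED degree of a finite set is its cardinality, so $\Edd(X_d)=\deg X$.

The variety $Y=\hX\cap\{q=1\}$ is closed in $V$, and the projection
$\rho:Y\to X\smallsetminus Q$ is finite \'etale of degree~$2$. Over $\Cbb$, the following
observation is in \cite[\S3]{MRW1}.

\begin{lemma}\label{lem:Y}
For general $f\in V^*$, the critical scheme of $f$ on $Y_\reg$ has length $2\Edd(X)$. It is
disjoint from $\{f=0\}$, and from any nowhere dense closed subset of $Y$ given in advance.
\end{lemma}

\begin{proof}
The pairs $(y,f)$ with $y\in Y_\reg$ and $f|_{T_yY}=0$ form a vector bundle over $Y_\reg$, of
total dimension $n$. Since $y\notin T_yY$, the condition $f(y)=0$ cuts a hyperplane in each
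fiber. A dimension count gives the finiteness of the critical scheme and the second assertion.
The same count shows that $q\neq0$ at the critical points of $q(x-u)$.

Write $f=\sum u_ix_i$. The map $(s,y)\mapsto sy$ is an \'etale double cover
$\Gm\times Y\to\hX\cap\{q\ne0\}$. It pulls $q(x-u)$ back to $s^2-2sf(y)+q(u)$, whose critical
scheme is defined by $s=f(y)$ and $df|_Y=0$. The first assertion follows.
\end{proof}

Fix a prime $\ell\ne p$. We write $\chi$ for the $\ell$-adic Euler characteristic with compact
supports. For a constructible function $\varphi$ on $Z$, put
$\int_Z\varphi\,d\chi=\sum_m m\,\chi(\varphi^{-1}(m))$.

\begin{lemma}\label{lem:Fubini}
Let $\pi:Z\to B$ be a finite morphism of varieties. Assume that $p=0$, or that each fiber has
fewer than $p$ points. Then for every constructible function $\varphi$ on $Z$,
\[
\int_Z\varphi\,d\chi=\int_B\Big(b\mapsto\sum_{\pi(z)=b}\varphi(z)\Big)\,d\chi\quad.
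\]
\end{lemma}

\begin{proof}
The Euler characteristic is additive, and invariant under universal homeomorphisms. After
stratifying we may therefore assume that $\varphi=1$, that $B$ is smooth and connected, and that
$\pi$ is \'etale. If $p>0$, then $\deg\pi<p$, so the monodromy group has order prime to~$p$.
The covering is then tame, and $\chi(Z)=\deg\pi\cdot\chi(B)$ by Deligne's theorem
\cite[\S2]{Ill}.
\end{proof}

From now on we assume $d\ge1$.

\section{The local Euler obstruction, revisited}\label{s:local}

In this section $Y\subsetneq V$ may be any reduced closed subscheme of pure dimension $d$.
Given $y\in Y$, let $B\to Y$ be the Nash blow-up followed by the blow-up of the fiber over~$y$.
Let $E$ be the exceptional divisor, and let $T$ be the pull-back to $B$ of the Nash tangent
bundle. We define the local Euler obstruction by the formula of Gonz\'alez-Sprinberg and
Verdier \cite{GS}, \cite[Example~4.2.9]{Ful}:
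\begin{equation}\label{eq:GSV}
\Eu_Y(y)=\int\frac{c(T)}{1+E}\cap[E]
=\sum_{j=1}^d(-1)^{d-j}\int(-E)^{j-1}c_{d-j}(T^*)\cap[E]\quad.
\end{equation}
This number is $1$ at smooth points and is preserved by \'etale maps. Over $\Cbb$ it is
MacPherson's invariant.

Let $C\subseteq Y\times\Pbb(V^*)$ be the conormal space, that is, the closure of the set of
$(y,[\xi])$ with $y\in Y_\reg$ and $\xi|_{T_yY}=0$. It has pure dimension $n-1$, and the part
$C'$ lying over the singular locus has dimension $\le n-2$. Consider a complete flag
\[
F:\quad 0=F_0\subset F_1\subset\cdots\subset F_n=V^*\quad,\qquad
F_j=\langle f_1,\dots,f_j\rangle\quad,
\]
and put $\pi_j=(f_1,\dots,f_j):V\to\Abb^j$. For $0\le j\le n-1$, let $P_j$ and $S_j$ be the
images in $Y$ of the intersections of $C$ and $C'$, respectively, with $V\times\Pbb(F_{j+1})$.

We call $F$ {\em admissible at $y$\/} if each of the sets
\[
P_j\cap\pi_j^{-1}(\pi_j(y))\quad(j\ge0)\quad,\qquad
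S_j\cap\pi_{j-1}^{-1}(\pi_{j-1}(y))\quad(j\ge1)
\]
is contained in $\{y\}$ in a neighborhood of $y$. This is an open condition on $F$, by
semicontinuity of fiber dimension. If it holds, let $\gamma_j(y,F)$ be the degree of the part
over $y$ of the refined intersection product \cite[Chapter~6]{Ful}
\[
C\cdot\big(\pi_j^{-1}(\pi_j(y))\times\Pbb(F_{j+1})\big)
\]
in $V\times\Pbb(V^*)$. This makes sense because the product has dimension $0$, and the part of
the intersection lying over $y$ is open, closed, and complete. Put
\[
\epsilon(y,F)=\sum_{j=0}^{n-1}(-1)^{d-j}\gamma_j(y,F)\quad.
\]

\begin{prop}\label{prop:local}
Let $F$ be admissible at $y$. If $p=0$, or if $\gamma_j(y,F)<p$ for all $j\ge1$, then
$\epsilon(y,F)=\Eu_Y(y)$.
\end{prop}

Over $\Cbb$, and for a flag which is general with respect to $y$, this is the formula of L\^e
and Teissier \cite{LT}; see \cite{Mas} for complex formulas of this kind in special
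coordinates. We begin with general flags.

\begin{lemma}\label{lem:general}
{\rm(a)} For general $F$, the product $C\cdot(V\times\Pbb(F_{j+1}))$ pushes forward to an
effective $j$-cycle $\Gamma_j$ on $Y$, which is zero for $j>d$, and $\pi_j$ is finite on its
support. Moreover, $F$ is admissible at {\em every\/} $y\in Y$, and $\gamma_j(y,F)$ is the local
degree of $\pi_j$ on $\Gamma_j$ at~$y$.

{\rm(b)} For each $y$ there is a dense open set of flags $F$ with $\epsilon(y,F)=\Eu_Y(y)$.
\end{lemma}

\begin{proof}
(a) A general $V\times\Pbb(F_{j+1})$ meets $C$ and $C'$ properly. Hence $\Gamma_j$ is effective,
$\dim P_j\le j$, and $\dim S_j\le j-1$. The sets $S_j\subseteq P_j$ depend only on $F_{j+1}$,
and $P_j\subseteq P_{j+1}$, where we put $P_n=Y$. Choose the flag from the top down. The map
$\pi_n$ is finite on $P_n$. If $\pi_{j+1}$ is finite on $P_{j+1}$, then it is finite on $P_j$.
By Noether normalization, general subspaces $F_{j-1}\subset F_j$ of $F_{j+1}$ then make $\pi_j$
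finite on $P_j$ and $\pi_{j-1}$ finite on $S_j$. This proves finiteness and admissibility. The
description of $\gamma_j$ is the projection formula.

(b) Apply the same descending induction to the tangent cones of the $P_j$ at $y$. It shows that,
for general $F$, the kernel of $\pi_j$ meets the tangent cone of $P_j$ at most in the origin.
Hence $\gamma_j(y,F)=\mult_y\Gamma_j$. This is zero for $j=0$, since the fiber of $C$ over $y$
has dimension $\le n-2$.

Let $1\le j\le d$, and let $\widetilde C\subseteq B\times\Pbb(V^*)$ be the bundle of lines in
the kernel of $V^*\otimes\cO_B\to T^*$. It maps birationally to $C$. Intersect $\widetilde C$
with a general $B\times\Pbb(F_{j+1})$ and push forward to $B$. The resulting cycle
$\widetilde\Gamma_j$ has no component in $E$, pushes forward to $\Gamma_j$, and satisfies
$E\cdot\widetilde\Gamma_j=c_{d-j}(T^*)\cap[E]$. By \cite[\S\S4.2--4.3]{Ful},
\[
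\mult_y\Gamma_j=\int(-E)^{j-1}c_{d-j}(T^*)\cap[E]\quad,
\]
and we conclude by~\eqref{eq:GSV}.
\end{proof}

The characteristic enters when we compare two flags.

\begin{lemma}\label{lem:step}
Let $F$ be admissible at $y$, let $1\le j\le n-1$, and assume that $p=0$ or $\gamma_j(y,F)<p$.
Let $F'$ be obtained by replacing $F_j$ with a general $j$-dimensional subspace between
$F_{j-1}$ and $F_{j+1}$. Then $F'$ is admissible at $y$,
\[
\epsilon(y,F')=\epsilon(y,F)\quad,\quad\text{and}\qquad
\gamma_i(y,F')\le\gamma_i(y,F)\quad\text{for all $i$.}
\]
\end{lemma}

\begin{proof}
The flag $F'$ is admissible because admissibility is open. Only $\gamma_{j-1}$ and $\gamma_j$
can change. Translate so that $y=0$, and choose $f_{j+1}$ so that $F'_j=F_{j-1}+kf_{j+1}$.
Write the elements of $F_{j+1}$ as $\sum a_if_i$. Then $\Pbb(F_j)$ and $\Pbb(F'_j)$ are the
hyperplanes $a_{j+1}=0$ and $a_j=0$. Consider
\[
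Z=C\cap\big(\pi_{j-1}^{-1}(0)\times\Pbb(F_{j+1})\big)\quad,
\]
with its refined intersection class $\alpha\in A_1(Z)$. These do not depend on the choice
of~$F'$.

By admissibility we may shrink $Y$ around $y$ so that $Z\cap C'$, and the zero loci on $Z$ of
$f_j$, $f_{j+1}$, $a_j$, $a_{j+1}$, all lie over $y$. We may also assume that each component of
$Z$ meets the fiber over $y$. The other fibers of $Z\to Y$ miss a hyperplane, so they are finite.
The image of $Z$ meets $f_j=0$ at most in $y$, so it has dimension $\le1$. Hence the components
$Z_i$ of $Z$ which do not lie over $y$ are curves, and
\[
\alpha=\sum m_i[Z_i]+\beta\quad,
\]
with $m_i>0$ and $\beta$ supported over $y$. Let $v$ be the degree of $\beta$ in $\Pbb(V^*)$.
Let $b$ run over the points above $y$ of the normalizations of the $Z_i$, and let $m_b$ be the
corresponding coefficient~$m_i$. Intersecting $\alpha$ with the four divisors gives
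\begin{align*}
\gamma_j(y,F)&=\sum m_b\ord_bf_j\ ,&\gamma_{j-1}(y,F)&=v+\sum m_b\ord_ba_{j+1}\ ,\\
\gamma_j(y,F')&=\sum m_b\ord_bf_{j+1}\ ,&\gamma_{j-1}(y,F')&=v+\sum m_b\ord_ba_j\ .
\end{align*}
Since $f_{j+1}$ is general, $0<\ord_bf_{j+1}\le\ord_bf_j\le\gamma_j(y,F)$. Both orders are
therefore nonzero in $k$, and differentiation lowers each of them by exactly one.

The general point of $Z_i$ lies over $Y_\reg$, so the conormal condition gives
$a_j\,df_j+a_{j+1}\,df_{j+1}=0$ on the normalization of $Z_i$. Thus
\[
\ord_ba_j+\ord_bf_j=\ord_ba_{j+1}+\ord_bf_{j+1}\quad.
\]
It follows that $\gamma_j$ and $\gamma_{j-1}$ decrease by the same nonnegative amount.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\Sigma$ be the set of flags which satisfy the hypotheses of the proposition and have the
same value of $\epsilon(y,-)$ as $F$. Let $\sigma_j$ be the $\Pbb^1$-fibration of the flag
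variety which forgets $F_j$. By Lemma~\ref{lem:step}, the closure $\overline\Sigma$ contains
$\sigma_j^{-1}(\sigma_j(\Sigma))$. Since $\sigma_j$ is an open map, $\overline\Sigma$ is a union
of fibers of $\sigma_j$, for every $j$. Any two flags are joined by a chain of such fibers.
Hence $\Sigma$ is dense, and it meets the open set of Lemma~\ref{lem:general}(b).
\end{proof}

\section{Euclidean distance degree and Euler obstructions}\label{s:Eu}

We return to $Y=\hX\cap\{q=1\}$, with $X$ arbitrarily singular.

\begin{theorem}\label{thm:Eu}
Assume that $p=0$, or that $p>2\Edd(X_j)$ for $j=1,\dots,d$. Then, for a general hyperplane $H$,
\[
\Edd(X)=(-1)^d\int_{X\smallsetminus(Q\cup H)}\Eu_X\,d\chi\quad.
\]
\end{theorem}

\begin{lemma}\label{lem:degree}
For a general flag and $0\le j\le d$, the degree of $\pi_j$ on $\Gamma_j$ is $2\Edd(X_j)$.
\end{lemma}

\begin{proof}
We compute the degree over $0\in\Abb^j$, that is, we intersect $C$ with
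$L=\pi_j^{-1}(0)\times\Pbb(F_{j+1})$. Note that $0\notin Y$. The group $GL(V)$ has two orbits on
$(V\smallsetminus\{0\})\times\Pbb(V^*)$, distinguished by the vanishing of $\xi(y)$, and $L$
meets each in codimension $n-1$. By a dimension count, a general translate $L$ meets $C$ in a
finite set, and misses any given closed subset of $C$ of dimension $\le n-2$. This applies to
$C'$, and to the locus $\xi(y)=0$ (see the proof of Lemma~\ref{lem:Y}).

In particular $\xi\notin F_j$ at all points of $C\cap L$. Thus $\pi_j^{-1}(0)$ is transversal to
$Y_\reg$, and $C\cap L$ is the critical scheme of $f_{j+1}$ on $Y_\reg\cap\pi_j^{-1}(0)$,
written with Lagrange multipliers. As $C$ is smooth at these points, the intersection number
is the length of this scheme. Now apply Lemma~\ref{lem:Y} to $X_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Eu}]
Take a general flag $F$, with $f=f_1$, and write $\gamma_j=\gamma_j(-,F)$. By
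Lemma~\ref{lem:general}(a), $\gamma_j$ is the local degree function of a finite map to $\Abb^j$.
It is constructible, it is positive exactly on the support of $\Gamma_j$, and by
Lemma~\ref{lem:degree} its sum over each fiber is $2\Edd(X_j)$. So
Proposition~\ref{prop:local} applies at every point, and
\[
\Eu_Y=\sum_{j=0}^d(-1)^{d-j}\gamma_j\quad.
\]
In particular $\Eu_Y$ is constructible. Integrate this identity over
$Y^*=Y\cap\{f\ne0\}$. For $j\ge1$, Lemma~\ref{lem:Fubini} applies to $\pi_j$ on the support of
$\Gamma_j$, and gives
\[
\int_{Y^*}\gamma_j\,d\chi=2\Edd(X_j)\cdot\chi(\Gm\times\Abb^{j-1})=0\quad.
\]
The zero-cycle $\Gamma_0$ has degree $2\Edd(X)$ and is supported on $Y^*$. Therefore
$\int_{Y^*}\Eu_Y\,d\chi=(-1)^d\,2\Edd(X)$. Finally, $\Eu_Y=\Eu_X\circ\rho$, and
Lemma~\ref{lem:Fubini} for the double cover $Y^*\to U$ shows that this integral is
$2\int_U\Eu_X\,d\chi$.
\end{proof}

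\begin{remark}
The hypothesis holds if $p>2\gEdd(X)$, where $\gEdd(X)$ is the sum of the polar degrees of $X$.
This condition does not involve $Q$. Indeed, let $A$ be the bundle of affine tangent spaces
on the Nash blow-up of $X$, and let $h$ be the hyperplane class. The polar degrees are
$\delta_i=\int c_i(A^*)h^{d-i}\ge0$. The points counted by $\Edd(X_j)$ are isolated points of the
locus where $f_1=\cdots=f_j=0$ and the map $\cO^{j+1}\oplus\cO(-1)\to A^*$ given by
$f_1,\dots,f_{j+1},dq$ drops rank. Deform $q$ to a general quadratic form. The locus becomes
finite, of degree $\delta_0+\cdots+\delta_{d-j}$, and this bounds $\Edd(X_j)$ by conservation of
number.
\qede\end{remark}

\section{Euclidean distance degree and exponential sums}\label{s:exp}

In this section $p$ is any odd prime and $X$ is smooth. For a function $g$, we write
$\cL_\psi(g)$ for the rank one sheaf associated with $\psi$ and the covering $s^p-s=g$.

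\begin{theorem}\label{thm:exp}
Let $X$ be smooth. For general $f\in V^*$, we have $H^i_c(Y,\cL_\psi(f))=0$ for $i\ne d$, and
\[
\dim H^d_c(Y,\cL_\psi(f))=2\Edd(X)\quad.
\]
\end{theorem}

We will replace $f$ by $\tau f$ and let $\tau$ tend to infinity. Let $K$ be the completed
algebraic closure of $k(\!(\tau^{-1})\!)$; the absolute value is trivial on $k$, and $|\tau|>1$.
Below, $K'$ denotes a complete algebraically closed valued extension of $K$, with valuation ring
$\cO'$. We write $\|\cdot\|$ for the maximum norm. Covectors at an $\cO'$-point of a smooth
$k$-variety are normed by means of the lattice of integral covectors.

On analytic spaces we take coefficients in a finite field $\Lambda$ of characteristic $\ell$
containing the $p$-th roots of unity, and we omit Tate twists. We use Berkovich's \'etale
cohomology with compact supports \cite[\S\S5.2, 5.3, 7.1, 7.2]{Ber1}. It has excision sequences,
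Leray spectral sequences, and a projection formula, and it agrees with the usual theory on
algebraic varieties. The stalks of $R\varphi_!$ are computed on the geometric fibers
of~$\varphi$. If $\varphi$ is smooth and separated, and its geometric fibers are open polydiscs
of dimension~$m$, then the trace map gives $R\varphi_!\Lambda\cong\Lambda[-2m]$.

The main step is the following.

\begin{prop}\label{prop:infty}
Let $Y_{>1}=\{y\in Y_K^\an\,|\,\|y\|>1\}$. For general $f\in V^*$,
\[
R\Gamma_c(Y_{>1},\cL_\psi(\tau f))=0\quad.
\]
\end{prop}

The generality of $f$ is used only through the next lemma.

\begin{lemma}\label{lem:trans}
For general $f$, the following holds for all $K'$. If $\xi\in\hX(K')$ satisfies $\|\xi\|=1$ and
$|q(\xi)|<1$, then on $T_\xi\hX$ we have
\[
\|\kappa\,dq+\beta\,df\|=\max\big(|\kappa|\,\|dq\|,\,|\beta|\big)
\qquad\text{for all $\kappa,\beta\in K'$.}
\]
\end{lemma}

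\begin{proof}
By Euler's identity, $dq\ne0$ on a dense open subset of $\hX$. Let $G\subseteq\Pbb(T^*\hX)$ be the
closure of the graph of $[dq]$ over this subset. The part of $G$ over $q=0$ has dimension
$\le d$, hence dimension $\le d-1$ modulo scaling of $\xi$. For a point $(\xi,L)$ of $G$, the
condition $df\in L$ is invariant under scaling and has codimension $d$ in $V^*$. So a general $f$
satisfies it at no point over $q=0$.

Now let $\xi$ be as in the statement. Since $G\to\hX$ is proper and surjective, $\xi$ lifts to an
$\cO'$-point $(\xi,L)$ of $G$, and $dq\in L$. The reduction of this point lies over $q=0$. Thus $df$
and a generator of $L$ are linearly independent modulo the maximal ideal, which gives the formula.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $D$ be the open polydisc of radius $r<1$ over $K'$. Let
$\Theta\in\cO'[[z_1,\dots,z_m]]$, and let $\mu\in K'$ satisfy $|\mu|=r^{-3}$. If
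$\|d\Theta\|>r^2$ at all points of $D(K')$, then $R\Gamma_c(D,\cL_\psi(\mu\Theta))=0$.
\end{lemma}

\begin{proof}
First, $\cL_\psi(w)$ has no cohomology with compact supports on a disc $|w|<R$ with
$1<R\le\infty$. Indeed, the covering $s^p-s=w$ of this disc is the disc $|s|<R^{1/p}$, whose
one-dimensional cohomology belongs to the trivial character of $\Fbb_p$.

Since $p\ne2$, after a linear change of coordinates over $\cO'$ we have
\[
\Theta=\Theta(0)+\sum_i(b_iz_i+a_iz_i^2)+\Theta_3\quad,
\]
where $\Theta_3$ has only terms of degree $\ge3$. The function $g=\mu\Theta_3$ satisfies
$|g|<1$ on $D$. Hence $s=-\sum_{i\ge0}g^{p^i}$ converges and solves $s^p-s=g$, and
$\cL_\psi(\mu\Theta_3)$ is trivial.

Also $\|d\Theta_3\|<r^2$ on $D$, so that $\max_i|b_i+2a_iz_i|>r^2$ on $D(K')$. The variables are
separated, so there is one index $i$ with $|b_i+2a_iz|>r^2$ whenever $|z|<r$. This forces
$|b_i|>r^2$ and $|b_i|\ge|a_i|r$. Consequently $w=\mu(b_iz_i+a_iz_i^2)$ maps the disc $|z_i|<r$
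isomorphically to an open disc of radius $|\mu b_i|r>1$. By the first paragraph, the direct image
with compact supports of $\cL_\psi(\mu\Theta)$ under the projection forgetting $z_i$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:infty}]
Introduce a Lagrange multiplier $\lambda$, and put
\[
\Omega=\{(x,\lambda)\in(\hX\times\Abb^1)^\an_K\,|\,\|x\|>1\}\quad,\qquad
\Phi=\lambda(q(x)-1)+\tau f(x)\quad.
\]
Let $\cL=\cL_\psi(\Phi)$. Over a point with $q(x)\ne1$, this sheaf has no cohomology on the
$\lambda$-line. By excision,
$R\Gamma_c(\Omega,\cL)\cong R\Gamma_c(Y_{>1},\cL_\psi(\tau f))[-2]$. We will show that the
left-hand side vanishes.

\smallskip
{\em Step 1: a family of balls.} For $a=(x,\lambda)\in\Omega$, put
\[
M=M(a)=\max\big(|\lambda|\,\|x\|^2,\ |\tau|\,\|x\|\big)>1\quad,\qquad r=M^{-1/3}\quad.
\]
Let $\mathcal R\subseteq\Omega\times\Omega$ be the open set of pairs $(a,a')$, $a'=(x',\lambda')$,
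such that
\[
\|x'-x\|<r\|x\|\quad,\qquad|\lambda'-\lambda|\,\|x\|^2<rM\quad.
\]
Since $r<1$, these inequalities imply $\|x'\|=\|x\|$ and $M(a')=M(a)$. So $\mathcal R$ is
symmetric.

Let $a\in\Omega(K')$, and let $D_a$ be the fiber of $\mathcal R$ over $a$. Choose $t,\mu\in K'$
with $|t|=\|x\|$ and $|\mu|=M$, and use the coordinates $\xi=x'/t$ and $\kappa=\lambda't^2/\mu$.
Then $a$ becomes an $\cO'$-point of the smooth variety $\hX\times\Abb^1$, and $D_a$ is the set of
points at distance $<r$ from it. Some $d+1$ of the coordinates of $\xi$, together with $\kappa$,
are \'etale coordinates at the reduction of $a$. Centered at $a$, they identify the residue
class of $a$ with the open unit polydisc, and the remaining coordinates are power series with
coefficients in $\cO'$. Hence $D_a$ is an open polydisc of radius $r$ and dimension $d+2$. On it
we have $\Phi=\mu\Theta$, where
\[
\Theta=\kappa\,(q(\xi)-t^{-2})+\beta f(\xi)\quad,\qquad\beta=\tau t/\mu\quad.
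\]
Here $\Theta$ is a power series with coefficients in $\cO'$, and $\max(|\kappa|,|\beta|)=1$ on
$D_a$.

\smallskip
{\em Step 2: the gradient.} We claim that $\eta=\|d\Theta\|$ exceeds $r^2$ at every point of
$D_a(K')$. We may assume $\eta<1$. The derivatives with respect to $\kappa$ and $\xi$ give
\[
|q(\xi)-t^{-2}|\le\eta\quad,\qquad\|\kappa\,dq+\beta\,df\|\le\eta\quad.
\]
As $|t|>1$, the first inequality shows that $|q(\xi)|<1$, so Lemma~\ref{lem:trans} applies to the
second. It gives $|\beta|\le\eta<1$, hence $|\kappa|=1$, hence $\|dq\|\le\eta$. Evaluating $dq$ on
the tangent vector $\xi$, we get $|q(\xi)|\le\eta$. The first inequality now yields
$|t|^{-2}\le\eta$. Therefore
\[
\eta^3\ge|\beta|^2|t|^{-2}=|\tau|^2M^{-2}>r^6\quad,
\]
as claimed. By Lemma~\ref{lem:ball}, $R\Gamma_c(D_a,\cL)=0$.

\smallskip
{\em Step 3: averaging.} Let $p_1,p_2:\mathcal R\to\Omega$ be the projections. Step~2 says that all
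stalks of $Rp_{1!}\,p_2^*\cL$ vanish. Thus $R\Gamma_c(\mathcal R,p_2^*\cL)=0$. On the other hand,
$p_2$ is smooth and separated, and its geometric fibers are open polydiscs by symmetry. The
projection formula gives
$R\Gamma_c(\mathcal R,p_2^*\cL)\cong R\Gamma_c(\Omega,\cL)[-2d-4]$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The Fourier transform of the perverse sheaf $\Ql[d]$ on $Y\subseteq V$ is perverse on $V^*$
\cite[\S1.3]{Lau}. On a dense open set it is therefore lisse, and concentrated in a single degree.
This gives the vanishing for $i\ne d$. It also shows that, for general $f$, the dimension of
$H^d_c$ is $(-1)^d\chi(Y_K,\cL_\psi(\tau f))$.

Let $Y_{\le1}$ be the affinoid complement of $Y_{>1}$ in $Y_K^\an$. It is the generic fiber of
the formal completion of the constant family with fiber $Y$. Let $\Psi$ be the complex on $Y$ of
nearby cycles of $\cL_\psi(\tau f)$ at $\tau=\infty$. Proposition~\ref{prop:infty}, excision, and the
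comparison theorem for nearby cycles \cite[\S\S4--5]{Ber2} give
\[
R\Gamma_c(Y_K,\cL_\psi(\tau f))\cong R\Gamma(Y_{\le1},\cL_\psi(\tau f))\cong R\Gamma(Y,\Psi)\quad,
\]
with coefficients in $\Lambda$. The outer terms then have the same Euler characteristic with
coefficients in $\Ql$ as well.

By \cite[Lemma~2.1]{Fu}, $\Psi$ is supported at the critical points of $f$ and concentrated in
degree $d$. Its stalk at a critical point is the local Fourier transform of the vanishing cycles
of $f$ at that point. The dimension of this stalk is the dimension plus the Swan conductor of the
vanishing cycles \cite[2.4.3]{Lau}, and by Deligne's formula \cite{Del1} this sum is the Milnor
number. The Milnor numbers add up to $2\Edd(X)$, by Lemma~\ref{lem:Y}.
\end{proof}

\begin{remark}
Suppose that $X$ is defined over a finite field $\Fbb$. Together with \cite{Del2},
Theorem~\ref{thm:exp} gives
\[
\Big|\sum_{y\in Y(\Fbb)}\psi\big(\operatorname{tr}_{\Fbb/\Fbb_p}f(y)\big)\Big|
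\le2\Edd(X)\,|\Fbb|^{d/2}
\]
for all $\Fbb$-rational $f$ in a dense open subset of $V^*$. That the exponent $d/2$ holds
generically goes back to Katz and Laumon \cite{KL}; the theorem identifies the constant.
\qede\end{remark}

\section{Euclidean distance degree and Swan conductors}\label{s:Swan}

Again $p$ is any odd prime. Let $W$ be the group $H^{d-1}_c$, with coefficients in $\Qbb_\ell$, of
the geometric generic fiber of $f^2/q:U\to\Gm$. The inertia group at $\infty$ acts on $W$, and we
denote by $\Sw(X)$ the Swan conductor of this action.

\begin{theorem}\label{thm:Swan}
Let $X$ be smooth, and let $f$ be general. Then
\[
\Edd(X)=(-1)^d\chi(U)-\Sw(X)\quad,
\]
and all slopes of $W$ at $\infty$ are $\le\frac12$. In particular, \eqref{eq:AH} holds if and only
if $W$ is tame at $\infty$. This is the case whenever $p>2|\chi(U)|+1$.
\end{theorem}

Let $\cM$ be a perverse $\Ql$-sheaf on $\Abb^1$, of generic rank $\rk\cM$. For $s\in k$, let
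$a_s(\cM)$ be the dimension of its vanishing cycles at $s$ plus the Swan conductor $\Sw_s(\cM)$.
The Grothendieck-Ogg-Shafarevich formula gives (cf.~\cite[\S\S2.2--2.3]{Lau})
\begin{align}
\chi(\Abb^1,\cM)&=\sum_sa_s(\cM)+\Sw_\infty(\cM)-\rk\cM\quad,\label{eq:GOS1}\\
\chi(\Gm,\cM)&=\sum_{s\ne0}a_s(\cM)+\Sw_0(\cM)+\Sw_\infty(\cM)\quad,\label{eq:GOS2}\\
\chi(\Abb^1,\cM\otimes\cL_\psi(cs))&=\sum_sa_s(\cM)+\sum_\sigma\max(\sigma-1,0)\quad.\label{eq:GOS3}
\end{align}
In the last line $c\in k$ is general, and $\sigma$ runs over the slopes of $\cM$ at $\infty$, with
multiplicities. Both \eqref{eq:GOS2} and \eqref{eq:GOS3} vanish if $\cM$ is constant.

Let $\mu_s$ be the sum of the Milnor numbers of the critical points of $f|_{Y_\reg}$ with critical
value $s$. By Lemma~\ref{lem:Y}, $\mu_0=0$ and $\sum_s\mu_s=2\Edd(X)$. The next lemma does not
require $X$ to be smooth.

\begin{lemma}\label{lem:pencil}
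Let $\cP$ be a perverse sheaf on $Y$ which agrees with $\Ql[d]$ on a dense open set. For general
$f$, the perverse cohomology sheaves of $Rf_!\cP$ in nonzero degrees are constant. The one in
degree zero, $\cM$, satisfies $a_s(\cM)\ge\mu_s$ for all $s$.
\end{lemma}

\begin{proof}
The Fourier transform of $\cP$ is perverse on $V^*$. By generic base change, its restriction to a
general fiber $\Gm\cdot f$ of $V^*\smallsetminus\{0\}\to\Pbb(V^*)$ is perverse after a shift
by~$1-n$. This shifted restriction is the Fourier transform of $Rf_!\cP$, restricted to $\Gm$.
The Fourier transform is exact for the perverse $t$-structure. So the perverse cohomology sheaves
of $Rf_!\cP$ in nonzero degrees have transforms supported at $0$, and they are constant.

It follows that $Rf_!\cP$ and $\cM$ have the same vanishing cycles at $s$. Compute them by proper
base change, after extending $\cP$ by zero to a compactification of $f$. By Lemma~\ref{lem:Y}, each
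critical point of $f|_{Y_\reg}$ has a smooth neighborhood on which $\cP=\Ql[d]$. It is therefore
isolated in the support of the vanishing cycle complex, and contributes a direct summand stable
under inertia. By \cite{Del1}, the dimension plus the Swan conductor of this summand is the Milnor
number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Swan}]
Apply Lemma~\ref{lem:pencil} to $\cP=\Ql[d]$. By Theorem~\ref{thm:exp}, the left-hand side
of~\eqref{eq:GOS3} is $2\Edd(X)=\sum_s\mu_s$. Since $a_s(\cM)\ge\mu_s$, we conclude that
$a_s(\cM)=\mu_s$ for all $s$, and that all slopes of $\cM$ at $\infty$ are $\le1$. In particular
$a_0(\cM)=0$, so that $\Sw_0(\cM)=0$. By Lemma~\ref{lem:Fubini} and~\eqref{eq:GOS2},
\begin{equation}\label{eq:two}
2(-1)^d\chi(U)=\chi(\Gm,\cM)=2\Edd(X)+\Sw_\infty(\cM)\quad.
\end{equation}
The map $f:Y\cap\{f\ne0\}\to\Gm$ is the base change of $f^2/q:U\to\Gm$ by $s\mapsto s^2$. So the
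generic stalk of $\cM$ is the pull-back of $W\otimes\Ql$ by a tame covering, with ramification
index $2$ at $\infty$. This doubles the slopes and the Swan conductor, and the formula and the
bound on the slopes follow.

It remains to show that $\Sw(X)>0$ implies $p-1\le2|\chi(U)|$. The formula shows that $\Sw(X)$ does
not depend on $\ell$, so we may take $\ell$ to be a primitive root modulo $p$. Wild inertia at
$\infty$ acts on $W$ through a nontrivial finite $p$-group; let $g$ be an element of order $p$ in
this group. The $p$-th cyclotomic polynomial is irreducible over $\Qbb_\ell$, so
$\dim(g-1)W\ge p-1$.

Let $\cM'$ be the direct sum of the nonconstant simple constituents of $\cM$. As $g$ is semisimple
and acts trivially on the other constituents, $\rk\cM'\ge p-1$. A nonconstant simple perverse
sheaf on $\Abb^1$ has cohomology with compact supports only in degree zero, so
$\chi(\Abb^1,\cM')\ge0$. By~\eqref{eq:GOS1} and~\eqref{eq:two},
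\[
p-1\le\rk\cM'\le\sum_sa_s(\cM)+\Sw_\infty(\cM)=2|\chi(U)|\quad.\qedhere
\]
\end{proof}

One inequality survives for all varieties. Let $\IC_X$ be the intersection complex of $X$,
normalized to be perverse.

\begin{corol}\label{cor:IC}
For every $X$ and every odd prime $p$, we have $\Edd(X)\le\chi(U,\IC_X)$.
\end{corol}

\begin{proof}
Apply Lemma~\ref{lem:pencil} to $\cP=\rho^*\IC_X$. Since $\rho$ is a Galois covering of degree prime
to $p$, we have $\chi(\Gm,\cM)=2\chi(U,\IC_X)$ by \cite[\S2]{Ill}. By~\eqref{eq:GOS2}, this is at
least $\sum_{s\ne0}\mu_s=2\Edd(X)$.
\end{proof}

\section{Examples}\label{s:Ex}

Every quadratic space over $k$ embeds isometrically in some $(k^n,q)$: diagonalize the form, and
replace each null coordinate $w$ by the pair $(w,iw)$, where $i^2=-1$. We may therefore describe
examples by prescribing the restriction of $q$ to $X$. Throughout, $p$ is an odd prime.

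\subsection{Curves}\label{ss:curves}
Let $X$ be a smooth curve of genus $g$ and degree $e$, and write $Q\cdot X=\sum m_x\,x$. The form
$d\log(f^2/q)$ has simple poles at the $e$ points of $H\cap X$, and at the points $x\in Q\cap X$
with $p\nmid m_x$. At the other points of $Q\cap X$ it is regular, and nonzero for general $f$.
Counting its zeros, we find
\[
\Edd(X)=2g-2+e+\#\{x\in Q\cap X\,|\,p\nmid m_x\}\quad.
\]
Hence $\Sw(X)$ is the number of points of $Q\cap X$ whose multiplicity is divisible by $p$.

Take for $X$ the rational normal curve of degree $e=(p+1)/2$, and let $q$ restrict to the binary
form $s^pt$. Then
\[
\Edd(X)=e-1\quad,\qquad-\chi(U)=e\quad,\qquad\Edd(X_1)=e\quad.
\]
Thus \eqref{eq:AH} and \eqref{eq:A} fail, while $p=2\Edd(X_1)-1=2|\chi(U)|-1$. This proves the
sharpness claims made in the introduction.

\subsection{Veronese varieties}
Embed $X=\Pbb^d$ by the forms of degree $e$, and let $q$ restrict to $(s_0^2+\cdots+s_d^2)^e$.
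Then $U$ is the complement of two smooth transversal hypersurfaces, of degrees $2$ and $e$. As in
\cite[\S9.6]{AH},
\[
(-1)^d\chi(U)=1+(e-1)+\cdots+(e-1)^d\quad.
\]
Suppose that $p$ divides $e$. Then $d\log(f^2/q)=2\,df/f$, and $df$ is a global section of
$\Omega^1_{\Pbb^d}(e)$. These sections generate the bundle, and a general one has finitely many
zeros, all in $U$. So
\[
\Edd(X)=\int c_d(\Omega^1_{\Pbb^d}(e))=(e-1)^d-(e-1)^{d-1}+\cdots+(-1)^d\quad.
\]
For ternary cubics in characteristic $3$, this gives $\Edd(X)=3$, $\chi(U)=7$, and $\Sw(X)=4$.

If $q$ restricts to $s_0^{2e}$ instead, the ED degree is the same, and $Y$ consists of two copies of
$\Abb^d$. Theorem~\ref{thm:exp} then says that this alternating sum is the dimension of
$H^d_c(\Abb^d,\cL_\psi(f))$, for a general polynomial $f$ of degree $e$ divisible by $p$. Such sums
were studied by $p$-adic methods in~\cite{AS}.

\subsection{A singular curve}\label{ss:sing}
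Let $X\subseteq\Pbb^4$ be the closure of the image of
\[
t\mapsto(1:t:it:t^{2p}:it^{2p})\quad.
\]
Then $X\smallsetminus Q\cong\Abb^1$ is smooth, and $Y$ is a disjoint union of two affine lines. On
each of them $f$ has the form $a+bt+ct^{2p}$ with $bc\ne0$. There are no critical points, so
$\Edd(X)=0$. On the other hand, $-\chi(U)=2p-1$. Moreover
$\cL_\psi(f)\cong\cL_\psi(bt+c^{1/p}t^2)$ on each line, so that $-\chi(Y,\cL_\psi(f))=2$. Thus
\eqref{eq:A} and \eqref{eq:B} both fail, although $U$ and $Y$ are smooth.

\end{document}
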